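\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{asm}{Assumption}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{An exact conditional likelihood ratio test with unknown error variance and many weak instruments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper constructs a conditional likelihood ratio (CLR) test for instrumental variable regression that is exactly similar although the error variance is unknown. It is a Monte Carlo test, and it is exact for every sample size $n$, every number $k$ of instruments and every strength of identification. We also give a nonrandomized companion, which uses the critical values of Moreira (2003) for $k^{+}=\lfloor nk/(n-k)\rfloor$ instruments. Under normal errors, as $n-k\to\infty$, the power of both tests approaches that of the known-variance CLR test with $k^{+}$ instruments, uniformly over all designs and parameter values. This removes the conditions on identification strength and on $k/n$ in Ayyar, Matsushita and Otsu (2022). With one endogenous regressor, we show that their test is strictly conservative and strictly less powerful in the region that their theorem leaves open. The exact and asymptotic results both have versions for non-normal errors.
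\end{abstract}

\maketitle

\section{Introduction}

Many empirical designs produce a large number of instruments whose joint strength is in doubt. A test for such designs should keep its size however numerous and weak the instruments are, and should not give up power to do so. When the errors are normal with known variance, the conditional likelihood ratio (CLR) test of Moreira (2003) is exactly similar and has very good power (Andrews, Moreira and Stock, 2006). In practice the variance is estimated, and exact similarity is lost.

The available justifications of feasible CLR tests are asymptotic. Andrews and Stock (2007) cover $k^{3}/n\to0$, where $k$ is the number of instruments and $n$ the sample size. Ayyar, Matsushita and Otsu (2022), hereafter AMO, introduce a modified CLR (MCLR) test. Their main result, Theorem 2, states that under normal errors its null rejection probability tends to the nominal level in two cases: when $k/n\to0$, and when $k/n$ has a limit below one and the concentration parameter grows faster than $\sqrt{k}$. It leaves out the case where $k$ is proportional to $n$ and the concentration parameter is $O(\sqrt{k})$, which is weak identification in the sense of Mikusheva and Sun (2022). The jackknife tests of Mikusheva and Sun (2022) and Lim, Wang and Zhang (2024) cover that case and allow heteroskedasticity, but they use other statistics and rely on $k\to\infty$. Bootstrap and permutation CLR tests (Davidson and MacKinnon, 2008; Tuvaandorj, 2025) are not exact, and neither is the score test (Bekker and Kleibergen, 2003). The familiar exact tests are of the Anderson and Rubin (1949) type, including the permutation tests of Imbens and Rosenbaum (2005). The Anderson--Rubin test is inefficient in strongly identified, overidentified models.

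In this paper we show that exact similarity can be restored. We draw random rotations or permutations of the null residual, project the endogenous regressors off the observed and the simulated residuals together, and rank the resulting likelihood ratio (LR) statistics. The test is exactly similar with no condition on the instruments (Theorem \ref{thm:1}). We then find its power function, uniformly over the whole parameter space, and give a nonrandomized test that is asymptotically equivalent to it (Theorem \ref{thm:2}). The answer is that estimating the variance costs as much power as adding $k^{2}/(n-k)$ irrelevant instruments.

Two ingredients have precedents. Ranking a statistic among simulated copies goes back to Dwass (1957). Exact tests in ordinary linear regression have been obtained by making a statistic orthogonal to permuted copies of the nuisance regressors (Lei and Bickel, 2021; Guan, 2024; Wen, Wang and Wang, 2025). Our observation is that the structural error is itself the only nuisance regressor that must be removed here, and that removing its copies preserves the power of the CLR test. The factor $n/(n-k)$ is known from corrections of the score and Anderson--Rubin tests (Bekker and Kleibergen, 2003; Anatolyev and Gospodinov, 2011).

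Section \ref{sec:setup} describes the model and the statistics. Section \ref{sec:main} presents the tests and the main theorems. Section \ref{sec:comp} compares them with other tests, and Section \ref{sec:conc} concludes. The proofs are in Appendix \ref{app}.

\section{Setup and test statistics}\label{sec:setup}

\subsection{Setup}

We work with the model
\[
y_{1}=Y_{2}\beta+u,\qquad Y_{2}=Z\Pi_{2}+V_{2},
\]
where $y_{1}$ is $n\times1$, $Y_{2}$ is $n\times l$, and $Z$ is a non-random $n\times k$ matrix of rank $k$. The reduced form is $Y=(y_{1},Y_{2})=Z\Pi_{2}(\beta,I_{l})+V$. We test $H_{0}:\beta=\beta_{0}$ at level $\alpha\in(0,1)$, with $l$, $\beta_0$ and $\alpha$ fixed. Put
\[
m=n-k,\qquad \nu=\frac{nk}{n-k},\qquad k^{+}=\lfloor\nu\rfloor .
\]
We assume $k>l$ and $m>l$. (If $k=l$, the LR test reduces to the Anderson--Rubin test.) For a matrix $D$, let $P_{D}$ be the projection on its column space $\col(D)$ and let $M_{D}=I_{n}-P_{D}$. We abbreviate $P=P_{Z}$ and $M=M_{Z}$.

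Let $b_{0}=(1,-\beta_{0}')'$ and $A_{0}=(\beta_{0},I_{l})'$. When the rows of $V$ have mean zero and variance $\Omega$, define
\begin{equation}\label{eq:std}
(x_{0},X)=Y\left[b_{0}(b_{0}'\Omega b_{0})^{-1/2},\ \Omega^{-1}A_{0}(A_{0}'\Omega^{-1}A_{0})^{-1/2}\right].
\end{equation}
The rows of $(x_{0},X)$ have identity variance. Write
\[
(\delta,\mu)=E(x_{0},X),\qquad \Theta=(\delta,\mu)'(\delta,\mu).
\]
The matrix $(\delta,\mu)$ has rank at most $l$ and its columns lie in $\col(Z)$. Under $H_{0}$ we have $\delta=0$. The concentration parameter of AMO is $\mu'\mu$.

Each of our results uses one of the following assumptions.

\begin{asm}$\quad$
\begin{description}
\item[1] {[}Normal errors{]} The rows of $V$ are i.i.d.\ $N(0,\Omega)$, with $\Omega$ positive definite and unknown.
\item[2] {[}Invariant errors{]} For a known compact group $\mathcal{G}$ of orthogonal $n\times n$ matrices, $gu$ has the same law as $u$ for all $g\in\mathcal{G}$. For some unknown $\gamma\in\mathbb{R}^{l}$, $V_{2}-u\gamma'$ is independent of $u$.
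\item[3] {[}Non-normal errors{]} The rows of $V$ are i.i.d.\ from a fixed law with mean zero, positive definite variance $\Omega$ and finite fourth moments. Moreover $\limsup k/n<1$ and, with $\mu_{i}'$ the $i$-th row of $\mu$,
\[
\frac{1}{k}\sum_{i=1}^{n}\Big(P_{ii}-\frac{k}{n}\Big)^{2}\to0,\qquad \max_{i}\mu_{i}'(\mu'\mu+kI_{l})^{-1}\mu_{i}\to0 .
\]
\end{description}
\end{asm}

Assumption 1 is the error assumption of AMO. It implies Assumption 2 for the full orthogonal group $O(n)$, with $\gamma$ the population regression coefficient of $V_{2}$ on $u$. With the permutation group, Assumption 2 allows any exchangeable $u$. With the group of sign changes, it allows independent symmetric errors with unequal scales. It requires no moments. Assumption 3 instead allows general dependence between the two errors of an observation.

\subsection{Likelihood ratio statistic with known $\Omega$}

Let $(\bar{S},\bar{T})=(Z'Z)^{-1/2}Z'(x_{0},X)$. The LR statistic is $LR_{0}=\psi_{0}(\bar{S}'\bar{S},\bar{T}'\bar{S},\bar{T}'\bar{T})$, where
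\[
\psi_{0}(q,w,\tau)=q-\lambda_{\min}\begin{pmatrix}q&w'\\ w&\tau\end{pmatrix}.
\]
For an integer $d>l$ and an $l\times l$ matrix $\tau\succeq0$, define
\begin{equation}\label{eq:F}
F_{d}(x;\tau)=\Pr\left\{\psi_{0}(\zeta'\zeta+\chi_{d-l}^{2},\tau^{1/2}\zeta,\tau)\ge x\right\},
\end{equation}
with $\zeta\sim N(0,I_{l})$ independent of the chi-square variable. This depends on $\tau$ only through its eigenvalues; see Londschien (2025) for the case $l>1$. The CLR test rejects when $F_{k}(LR_{0};\bar{T}'\bar{T})\le\alpha$.

Let $\mathcal{P}_{d}(\Theta)$ be the rejection probability of this test with $d$ instruments, that is, when $(\bar{S},\bar{T})$ is a $d\times(l+1)$ matrix of independent unit-variance normal variables whose mean has Gram matrix $\Theta$. By Moreira (2003), $\mathcal{P}_{d}(\Theta)=\alpha$ whenever $\delta=0$.

\subsection{Likelihood ratio statistic with unknown $\Omega$}

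Define $(\hat{S},\hat{T})$ like $(\bar{S},\bar{T})$, with $\hat{\Omega}=Y'MY/m$ in place of $\Omega$. The feasible statistic is $LR_{1}=\psi_{0}(\hat{S}'\hat{S},\hat{T}'\hat{S},\hat{T}'\hat{T})$. We need to evaluate it at modified data. For $v\in\mathbb{R}^{n}$ and an $n\times l$ matrix $D$, let
\[
LR(v,D)=m\left(\frac{v'Pv}{v'Mv}-\inf_{y\in\col(v,D),\ My\ne0}\frac{y'Py}{y'My}\right),
\]
with $LR(v,D)=0$ if $Mv=0$. Then $LR_{1}=LR(Yb_{0},Y_{2})$.

\section{Exact conditional likelihood ratio test}\label{sec:main}

Choose an integer $B\ge1$. The exact CLR test has three steps.
\begin{enumerate}
\item Put $u_{0}=y_{1}-Y_{2}\beta_{0}$. Draw $g_{1},\ldots,g_{B}$ independently and uniformly from $\mathcal{G}$, and put $u_{j}=g_{j}u_{0}$ and $U=(u_{0},\ldots,u_{B})$.
\item Compute $L_{j}=LR(u_{j},M_{U}Y_{2})$ for $j=0,\ldots,B$.
\item With $\xi$ an independent uniform variable on $(0,1)$, reject $H_{0}$ if
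\[
p_{E}=\frac{\#\{j:L_{j}>L_{0}\}+\xi\,\#\{j:L_{j}=L_{0}\}}{B+1}\le\alpha .
\]
\end{enumerate}
For $\mathcal{G}=O(n)$, one may simply draw $u_{1},\ldots,u_{B}$ from $N(0,I_{n})$, because their lengths do not matter. If $\alpha(B+1)$ is an integer and there are no ties, the test rejects when $L_{0}$ is among the $\alpha(B+1)$ largest statistics.

The idea is as follows. We have $LR_{1}=LR(u_{0},M_{u_{0}}Y_{2})$, and under $H_{0}$ the matrix $M_{u_{0}}Y_{2}$ is free of $\gamma$. However, it still depends on $u_{0}$, so it cannot be held fixed while $u_{0}$ is resampled. The matrix $M_{U}Y_{2}$ is also free of $\gamma$, and it depends on the observed residual in exactly the same way as on each simulated one.

\begin{thm}\label{thm:1}
Under Assumption 2 and $H_{0}$,
\[
\Pr\{p_{E}\le\alpha\}=\alpha
\]
for all $n$, $k$, $l$, $B$, $Z$, $\Pi_{2}$ and $\alpha$. In particular, this holds under Assumption 1 for every $\Omega$.
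\end{thm}

Our second test involves no randomization. It applies the critical values for $k^{+}$ instruments to $LR_{1}$, after a shift of the conditioning statistic:
\begin{equation}\label{eq:shift}
\text{Reject }H_{0}\text{ if }\quad p_{S}=F_{k^{+}}\big(LR_{1};\ \hat{T}'\hat{T}+(k^{+}-k)I_{l}\big)\le\alpha .
\end{equation}
We call it the shifted CLR test. For example, with $n=100$, $k=50$ and $l=1$, one reads Moreira's critical value for $100$ instruments at $\hat{T}'\hat{T}+50$. The next theorem gives the size and the entire power function of both tests.

\begin{thm}\label{thm:2}
Let Assumption 1 hold and $\mathcal{G}=O(n)$. Consider any sequence of $(n,k,Z,\beta,\Pi_{2},\Omega)$ with $n-k\to\infty$, and let $B\to\infty$ with $B^{2}/(n-k)\to0$. Then $p_{E}-p_{S}\overset{p}{\to}0$ and
\begin{equation}\label{eq:main}
\Pr\{p_{S}\le\alpha\}-\mathcal{P}_{k^{+}}(\Theta)\to0,\qquad \Pr\{p_{E}\le\alpha\}-\mathcal{P}_{k^{+}}(\Theta)\to0 .
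\end{equation}
In particular, $\Pr\{p_{S}\le\alpha\}\to\alpha$ under $H_{0}$.
\end{thm}

Since the sequence is arbitrary, the convergence is uniform. The number of instruments may be fixed, proportional to $n$, or such that $k/n\to1$. The eigenvalues of $\mu'\mu$ may be zero, bounded, or divergent at different rates. The alternatives need not be local.

Without normality we have the following result, which covers $H_{0}$ and also gives the power of the permutation version. Let $\iota$ be the $n$-vector of ones.

\begin{thm}\label{thm:3}
Let Assumption 3 hold, with $n\to\infty$, $\delta'\delta=O(\sqrt{k})$, $B\to\infty$ and $B^{2}/n\to0$. Then the conclusions of Theorem \ref{thm:2} hold for $\mathcal{G}=O(n)$. If $Z'\iota=0$, they also hold for the permutation group.
\end{thm}

\begin{rem}
For non-normal errors, Theorem 3 of AMO assumes $k/n\to0$ and $k^{-1}\sum_{i}P_{ii}^{2}\to0$. Our leverage condition is weaker and allows $k$ proportional to $n$. The last condition in Assumption 3 is a Lindeberg condition, which AMO do not state. It excludes a strong first stage carried by a single observation, where no central limit theorem applies. Theorem \ref{thm:1} needs neither condition.
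\end{rem}

\begin{rem}
The proofs use only that $k^{+}\ge k$ is an integer with $k^{+}/\nu\to1$. When $k/n\to0$ we may therefore take $k^{+}=k$. In that range the conventional plug-in CLR test is itself uniformly valid under Assumption 1, and the exact test loses no asymptotic power relative to the CLR test with known $\Omega$.
\end{rem}

\section{Comparison with other tests}\label{sec:comp}

\subsection{The MCLR test}

The MCLR test of AMO rejects when $LR_{1}$ is at least the $(1-\alpha)$-th quantile, given $\hat{T}$, of
\begin{equation}\label{eq:mclr}
\mathcal{S}'\mathcal{S}/\mathcal{W}_{00}-\lambda_{\min}\big(\mathcal{W}^{-1}(\mathcal{S},\hat{T})'(\mathcal{S},\hat{T})\big).
\end{equation}
Here $\mathcal{S}\sim N(0,I_{k})$ and $m\mathcal{W}\sim Wishart(m,I_{l+1})$ are independent, and $\mathcal{W}_{00}$ is the first diagonal entry. The conclusion of their Theorem 2 does not extend to the remaining region, so a new critical value is needed there.

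\begin{thm}\label{thm:4}
Let Assumption 1 hold, $l=1$ and $\alpha\le1/2$. Along any sequence with $n-k\to\infty$,
\[
\limsup\big[\Pr\{\text{MCLR rejects}\}-\Pr\{p_{S}\le\alpha\}\big]\le0 .
\]
The inequality is strict if $\liminf k/n>0$ and $\tr\Theta=O(\sqrt{\nu})$.
\end{thm}

Thus for $l=1$ the MCLR test never over-rejects asymptotically, but it is not asymptotically similar, and both of our tests dominate it. The reason is that $\hat{T}$ already contains the estimation error of $\hat{\Omega}$, and (\ref{eq:mclr}) adds that error a second time. Tuvaandorj (2026) describes a similar double counting in the ordinary bootstrap.

\subsection{The cost of unknown variance}

In this region, the passage from $k$ to $k^{+}$ cannot be avoided by choosing another statistic built from the Gram matrix $\hat{Q}=(\hat{S},\hat{T})'(\hat{S},\hat{T})$. Let $Q^{+}$ be the Gram matrix of $(\bar{S},\bar{T})$ in the known-variance model with $k^{+}$ instruments and the same $\Theta$.

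\begin{prop}\label{prop:1}
Let Assumption 1 hold, $k\to\infty$, $\limsup k/n<1$ and $\tr\Theta=O(\sqrt{k})$. Let $\phi_{n}$ be measurable $[0,1]$-valued functions on symmetric matrices such that $\phi_{n}(\hat{Q})$ is unchanged when $\hat{T}$ is multiplied on the right by an orthogonal matrix. Then
\[
E\phi_{n}(\hat{Q})-E\phi_{n}\big(Q^{+}-(k^{+}-k)I_{l+1}\big)\to0 .
\]
\end{prop}

Over this range of $\Theta$, every such test therefore has the asymptotic size and power of some test in the known-variance model with $k^{+}$ instruments.

\section{Conclusion}\label{sec:conc}

The CLR test can be made exactly similar when the error variance is unknown, whatever the number and strength of the instruments. Under normal errors its power is asymptotically that of the known-variance test with $\lfloor nk/(n-k)\rfloor$ instruments. The shifted test (\ref{eq:shift}) attains the same power using existing critical values.

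The exact test depends on simulation draws, although their effect vanishes asymptotically. We do not know whether a non-random critical value function of $\hat{T}'\hat{T}$ can make $LR_{1}$ exactly similar. The condition $B^{2}=o(n-k)$ is used only for the asymptotic results, and we do not claim that it is sharp. General heteroskedasticity is not covered.

\appendix

\section{Mathematical appendix}\label{app}

\subsection{Proof of Theorem \ref{thm:1}}

Under $H_{0}$ we have $u_{0}=u$, and $D=Y_{2}-u\gamma'$ is independent of $U$. Since $M_{U}u=0$, we have $M_{U}Y_{2}=M_{U}D$.

Let $g_{0}$ be a further uniform draw from $\mathcal{G}$. As $g_{0}u$ has the law of $u$, the matrix $U$ has the law of $(g_{0}u,g_{1}g_{0}u,\ldots,g_{B}g_{0}u)$. The elements $g_{0},g_{1}g_{0},\ldots,g_{B}g_{0}$ are i.i.d.\ uniform, so the columns of $U$ are exchangeable. Reordering them leaves $M_{U}D$ unchanged. Hence $(L_{0},\ldots,L_{B})$ is exchangeable.

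Condition on the unordered values. Consider a value that occurs $r$ times and is exceeded by $t$ of the statistics. It equals $L_{0}$ with probability $r/(B+1)$, and in that event $p_{E}$ is uniform between $t/(B+1)$ and $(t+r)/(B+1)$. These intervals partition $(0,1)$, so $p_{E}$ is uniform. \qed

\subsection{Notation and lemmas}

We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_{F}$ for the Euclidean, operator and Frobenius norms. Let
\[
C=P-\frac{k}{m}M,\qquad s(y)=\frac{y'My}{m}.
\]
Then $C(\delta,\mu)=(\delta,\mu)$, $\tr C=0$, $\tr C^{2}=\nu$, $\|C\|^{2}/\nu\le\max(1/k,1/m)$, and
\begin{equation}\label{eq:id}
I_{n}=C+\frac{n}{m}M,\qquad C^{2}=C+\frac{\nu}{m}M,\qquad \nu+n=\frac{n^{2}}{m}.
\end{equation}
Partition symmetric matrices of order $l+1$ into blocks indexed by $0$ and $1$, of sizes $1$ and $l$. For $W\succeq0$ with $W_{00}>0$, put
\[
\mathcal{L}(Q,W)=\sup_{y'Wy>0}\frac{y'(Q_{00}W/W_{00}-Q)y}{y'Wy}.
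\]
Adding a multiple of $W$ to $Q$ does not change this value. Hence $\mathcal{L}(Q,I)=\psi_{0}(Q_{00},Q_{10},Q_{11})$ and
\[
LR(v,D)=\mathcal{L}\big((v,D)'C(v,D),\,(v,D)'M(v,D)/m\big).
\]

The statistics $L_{j}$ are unaffected by rescaling the $u_{j}$, by replacing $Y_{2}$ with $X$, and by rotating the columns of $X$. So we take
\[
u_{0}=x_{0}=\delta+\varepsilon,\qquad X=\mu+e,\qquad \mu'\mu=\Lambda=\diag(\lambda_{1},\ldots,\lambda_{l}),\quad\lambda_{1}\le\cdots\le\lambda_{l}.
\]
For $\mathcal{G}=O(n)$ we take $u_{1},\ldots,u_{B}$ to be i.i.d.\ $N(0,I_{n})$ and independent of the data. Under Assumption 1 or 3, $(u_{0},X)'M(u_{0},X)/m\overset{p}{\to}I$, because this matrix has mean $I$ and entries with variance $O(1/m)$.

It suffices to prove each limit along a further subsequence of any given subsequence. We may thus assume that $k$ is constant or $k\to\infty$, that every bounded non-random quantity of fixed dimension converges, and that either $|\delta|^{2}=O(\sqrt{\nu})$ or $|\delta|^{2}/\sqrt{\nu}\to\infty$.

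In the rest of this subsection $|\delta|^{2}=O(\sqrt{\nu})$. Define the scales
\[
H=\Lambda+\sqrt{\nu}I_{l},\qquad\rho=\lambda_{1}+\sqrt{\nu},\qquad\sigma=1+\nu/\rho+|\delta|^{2}.
\]
They satisfy
\begin{equation}\label{eq:scales}
1\le\sigma=O(\sqrt{\nu}),\qquad\rho\ge\sqrt{\nu},\qquad\sigma H\succeq\Lambda+\nu I_{l}.
\end{equation}
Let $K=\lim\sqrt{\nu}H^{-1}$ and $J=\lim\sigma H^{-1}$. If $K=0$ then $J=0$. If $K\ne0$, then $K_{11}>0$, both $\rho$ and $\sigma$ are of exact order $\sqrt{\nu}$, and $J$ is a positive multiple of $K$. In both cases $\ker J=\ker K$.

The \emph{normalization} of a symmetric matrix $Q$ is the triple
\[
(a,w,G)=\big(Q_{00}/\sqrt{\nu},\ (\sigma H)^{-1/2}Q_{10},\ H^{-1/2}Q_{11}H^{-1/2}\big).
\]

\begin{lem}\label{lem:1}
Consider a sequence of non-random pairs $(Q,W)$. Suppose that the normalization of $Q$ tends to $(a,w,G)$, where $z'Gz=|z|^{2}$ for $z\in\ker K$, and that
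\begin{equation}\label{eq:W}
W_{00}\to1,\qquad\sqrt{\nu/\sigma}\,H^{-1/2}W_{10}\to0,\qquad\sqrt{\nu}\,H^{-1/2}W_{11}H^{-1/2}\to K.
\end{equation}
(These conditions hold if $W\to I$.) Then
\[
\frac{\mathcal{L}(Q,W)}{\sigma}\to f(a,w,G):=\max_{x^{2}+z'Jz>0}\frac{2xw'z+z'(aK-G)z}{x^{2}+z'Jz}.
\]
The function $f$ is continuous. If $K=0$, it equals $|w|^{2}$. If $w\notin G\ker K$, it is strictly increasing in $a$.
\end{lem}

\begin{proof}
Substitute $y=(-x/\sqrt{\sigma},\,z'H^{-1/2})'$ in the definition of $\mathcal{L}$. By (\ref{eq:scales}) and (\ref{eq:W}), $\mathcal{L}/\sigma$ is the supremum of a ratio of quadratic forms in $(x,z)$ whose matrices tend to
\[
\mathcal{A}=\begin{pmatrix}0&w'\\ w&aK-G\end{pmatrix},\qquad\mathcal{B}=\begin{pmatrix}1&0\\0&J\end{pmatrix}.
\]
The form $\mathcal{A}$ is negative definite on $\ker\mathcal{B}$. On the unit sphere the limiting ratio therefore tends to $-\infty$ near $\ker\mathcal{B}$, and its maximum is attained. If $t>f$, then $t\mathcal{B}-\mathcal{A}$ is positive definite. If $t<f$, some vector has a positive denominator and a ratio above $t$. Both properties persist under small perturbations, which gives convergence and continuity.

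If $K=0$, then $J=0$ and $G=I$, so $f=|w|^{2}$. Finally, suppose that a maximizer has $Kz=0$. Then $Jz=0$ and $x\ne0$, and the first-order condition in $z$ reads $xw=Gz$. So if $w\notin G\ker K$, every maximizer has $z'Kz>0$, and the ratio at that point is strictly increasing in $a$.
\end{proof}

We apply Lemma \ref{lem:1} to random sequences through the extended continuous mapping theorem. Let $(a^{*},\zeta)$ denote the limit in distribution of $\big((\zeta'\zeta+\chi^{2}_{k^{+}-l}-k^{+})/\sqrt{\nu},\ \zeta\big)$. If $k\to\infty$, then $a^{*}\sim N(0,2)$ is independent of $\zeta$. If $k$ is constant, then $\nu\to k$ and eventually $k^{+}=k$. In both cases $(a^{*},\zeta)$ has connected support.

\begin{lem}\label{lem:2}
Let Assumption 1 hold and let $u_{1},u_{2}$ be independent $N(0,I_{n})$ vectors, independent of the data. The normalizations of $(u_{j},X)'C(u_{j},X)$, $j=0,1,2$, converge jointly in distribution to triples $(a_{j},w_{j},G)$. Put $\Sigma=\lim\sigma^{-1}(G+\nu H^{-1})$. There is a sigma-field $\mathcal{F}$, for which $G$ is measurable, such that:
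\begin{description}
\item[(i)] $z'Gz=|z|^{2}$ for $z\in\ker K$.
\item[(ii)] Given $\mathcal{F}$, the three pairs $(a_{j},w_{j})$ are independent, and those with $j=1,2$ have the law of $(a^{*},\Sigma^{1/2}\zeta)$.
\item[(iii)] With $f_{j}=f(a_{j},w_{j},G)$, either each $f_{j}$ has no atoms given $\mathcal{F}$, or $f_{0}=1$ and $f_{1}=f_{2}=0$.
\end{description}
The normalization of $Q^{+}-k^{+}I$ also converges in distribution to $(a_{0},w_{0},G)$.
\end{lem}

\begin{proof}
\emph{Case $k\to\infty$.} Use an orthonormal eigenbasis of $C$ whose first $l$ vectors lie in $\col(Z)$ and span a space containing $\col(\delta,\mu)$. The other coordinates contribute $\sum_{i>l}c_{i}z_{i}z_{i}'$ to $(u_{0},u_{1},u_{2},X)'C(u_{0},u_{1},u_{2},X)$. Here the $z_{i}$ are i.i.d.\ standard normal, and the eigenvalues satisfy $\sum_{i>l}c_{i}=-l$, $\sum_{i>l}c_{i}^{2}=\nu-l$ and $\max_i c_{i}^{2}/\nu\to0$. By Lyapunov's theorem, this sum divided by $\sqrt{\nu}$ converges to a symmetric matrix $\Xi$. Its entries on and above the diagonal are independent centered normals, with variance $2$ on the diagonal and $1$ off it.

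The first $l$ coordinates are independent of this sum. By (\ref{eq:scales}), the only terms from them that survive normalization are $\Theta$ and the products of $\mu$ with the noise in $u_{j}$. Therefore $a_{0},a_{1},a_{2},w_{0},w_{1},w_{2},G$ are independent, and
\[
a_{j}\sim N\big(1_{\{j=0\}}\lim|\delta|^{2}/\sqrt{\nu},\,2\big),\qquad w_{j}\sim N(1_{\{j=0\}}h,\Sigma),\qquad G=I-K+K^{1/2}\Xi_{XX}K^{1/2},
\]
where $h=\lim(\sigma H)^{-1/2}\mu'\delta$ and $\Sigma=\lim(\sigma H)^{-1}(\Lambda+\nu I)$. This $\Sigma$ agrees with the one in the statement, because either $K=0$ or $\sigma\to\infty$. The same calculation applies to $Q^{+}-k^{+}I$, since $k^{+}/\nu\to1$. With $\mathcal{F}$ generated by $G$, (i) and (ii) follow.

If $K\ne0$, then $\Sigma_{11}>0$, while all vectors in $G\ker K=\ker K$ have first coordinate zero. So $w_{j}\notin G\ker K$ almost surely, and strict monotonicity in $a_{j}$ excludes atoms. If $K=0$ and $\Sigma\ne0$, then $f_{j}=|w_{j}|^{2}$ has no atoms. If $K=0$ and $\Sigma=0$, then $(1+\nu/\rho)/\sigma\to0$, so $|\delta|^{2}/\sigma\to1$. Also $\mu$ has rank $l$, so $\delta\in\col(\mu)$. As $H^{-1}\Lambda\to I$, this gives $|h|=1$, which is the second alternative in (iii).

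\emph{Case $k$ constant.} Let $S_{j}$ and $T$ be the coordinates of $Pu_{j}$ and $PX$ in $\col(Z)$. Then $(u_{j},X)'C(u_{j},X)=(S_{j},T)'(S_{j},T)-kI+o_{p}(1)$. For $j=0$ the leading term has the law of $Q^{+}-k^{+}I$. The matrix $TH^{-1/2}$ converges in distribution to a matrix $T_{\infty}$. Its columns with $K_{ii}=0$ are non-random and orthonormal, and the others are independent nondegenerate normal vectors. So $T_{\infty}$ has rank $l$ almost surely. With $\sigma_{\infty}=\lim\sigma<\infty$, the limits are
\[
a_{j}=(|S_{j}|^{2}-k)/\sqrt{k},\qquad w_{j}=T_{\infty}'S_{j}/\sqrt{\sigma_{\infty}},\qquad G=T_{\infty}'T_{\infty}-\sqrt{k}K.
\]
Here the $S_{j}$ are normal with identity variance, independent of each other and of $T_{\infty}$, and centered for $j=1,2$. Let $\mathcal{F}$ be generated by $T_{\infty}$. Then $\Sigma=T_{\infty}'T_{\infty}/\sigma_{\infty}$, and (i) and (ii) hold.

Given $\mathcal{F}$, $w_{j}$ has a density. This settles (iii) for $K=0$. For $K\ne0$ it gives $w_{j}\notin G\ker K$ almost surely. Given $(\mathcal{F},w_{j})$, the variable $|S_{j}|^{2}$ is a constant plus a possibly noncentral $\chi_{k-l}^{2}$. So $f_{j}$ again has no atoms.
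\end{proof}

The next lemma shows that the projection $M_{U}$ is asymptotically harmless. Let $E_{*}$ be expectation given the data. We use only that $u_{1},\ldots,u_{B}$ are i.i.d.\ given the data and satisfy
\begin{equation}\label{eq:draws}
\|E_{*}u_{1}u_{1}'\|=O_{p}(1),\qquad E_{*}(u_{1}'Cu_{1})^{2}=O_{p}(\nu),\qquad\max_{0\le j\le B}\big||u_{j}|^{2}/n-1\big|\overset{p}{\to}0.
\end{equation}
Normal draws satisfy (\ref{eq:draws}) when $B=o(n)$. For $j=0$, note that $|\delta|^{2}=O(\sqrt{\nu})=o(n)$ by (\ref{eq:id}).

\begin{lem}\label{lem:3}
Let Assumption 1 or 3 hold, together with (\ref{eq:draws}) and $B^{2}/m\to0$. Put $\tilde{X}=M_{U}X$. For each fixed $j$, the normalizations of $(u_{j},\tilde{X})'C(u_{j},\tilde{X})$ and $(u_{j},X)'C(u_{j},X)$ differ by $o_{p}(1)$. Also $W=(u_{j},\tilde{X})'M(u_{j},\tilde{X})/m$ satisfies (\ref{eq:W}) in probability.
\end{lem}

\begin{proof}
Put $X^{\circ}=XH^{-1/2}$. Second moments and (\ref{eq:scales}) show that
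\begin{gather*}
|u_{0}'Cu_{0}|+|Cu_{0}|=O_{p}(\sqrt{\nu}),\qquad\|CX^{\circ}\|_{F}+|X^{\circ\prime}Cu_{0}|=O_{p}(\sqrt{\sigma}),\\
\|X^{\circ}\|_{F}+|X^{\circ\prime}u_{0}|=O_{p}\big(\sqrt{\sigma+n/\rho}\big).
\end{gather*}
By (\ref{eq:draws}), for $i\ne j$ we have $E_{*}(u_{i}'u_{j})^{2}=O_{p}(n)$ and $E_{*}(u_{i}'Cu_{j})^{2}=O_{p}(\nu)$, with bounds that do not depend on $i$ or $j$. Summing conditional second moments of entries gives
\begin{gather*}
\|U'U/n-I\|=o_{p}(1),\qquad\|U'CU\|=O_{p}(B\sqrt{\nu}),\qquad|U'Cu_{j}|=O_{p}(\sqrt{B\nu}),\\
\|U'CX^{\circ}\|=O_{p}(\sqrt{B\sigma}),\qquad\|U'X^{\circ}\|^{2}=O_{p}\big(B(\sigma+n/\rho)\big).
\end{gather*}
By (\ref{eq:id}), $U'MU/m=(U'U-U'CU)/n$, so $\|U'MU/m-I\|=o_{p}(1)$.

Write $\tilde{X}H^{-1/2}=X^{\circ}-U\Gamma$ with $\Gamma=(U'U)^{-1}U'X^{\circ}$. Since $\sigma+n/\rho\le\sigma(\nu+n)/\nu=\sigma n^{2}/(\nu m)$,
\[
\|\Gamma\|^{2}=O_{p}\Big(\frac{B\sigma}{\nu m}\Big).
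\]
Using $\sigma=O(\sqrt{\nu})$, we obtain
\begin{gather*}
\sigma^{-1/2}|\Gamma'U'Cu_{j}|=O_{p}(B/\sqrt{m}),\qquad\|\Gamma'U'CX^{\circ}\|=O_{p}(B/\sqrt{m}),\\
\|\Gamma'U'CU\Gamma\|=O_{p}(B^{2}/m),\qquad\sqrt{\nu}\,\|MU\Gamma\|^{2}/m=O_{p}(B/m).
\end{gather*}
The first three bounds prove the claim about normalizations. The fourth, together with $\sqrt{\nu}X^{\circ\prime}MX^{\circ}/m\overset{p}{\to}K$, gives the last condition in (\ref{eq:W}). The first condition follows from the bound on $U'MU/m$. Finally, $\tilde{X}'u_{j}=0$ and (\ref{eq:id}) give $W_{10}=-\tilde{X}'Cu_{j}/n$. Hence $\sqrt{\nu/\sigma}H^{-1/2}W_{10}=O_{p}(\sqrt{\nu}/n)=o_{p}(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}

For $Q$ with $Q_{11}+k^{+}I\succeq0$, put
\[
p(Q)=F_{k^{+}}\big(\mathcal{L}(Q,I);\,Q_{11}+k^{+}I\big).
\]
Then $p_{S}=p(\hat{Q}-kI)$ and $\mathcal{P}_{k^{+}}(\Theta)=\Pr\{p(Q^{+}-k^{+}I)\le\alpha\}$.

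\subsubsection{Proof when $|\delta|^{2}=O(\sqrt{\nu})$}\label{sub:local}

\emph{Step 1: the normalization of $\hat{Q}-kI$.} Let $Q=(u_{0},X)'C(u_{0},X)$ and $W=(u_{0},X)'M(u_{0},X)/m$. Let
\[
R=\begin{pmatrix}r_{0}&r_{1}'\\0&R_{1}\end{pmatrix}
\]
be upper triangular with positive diagonal and $R'WR=I$. Then $R\overset{p}{\to}I$. After a rotation of the columns of $\hat{T}$, which does not affect $p_{S}$, we have $\hat{Q}-kI=R'QR$. Since $R_{1}$ is upper triangular and the diagonal of $H$ is nondecreasing, $H^{1/2}R_{1}H^{-1/2}\overset{p}{\to}I$. In the normalization of $R'QR$, the terms containing $r_{1}$ have the orders
\[
o_{p}\big(\sqrt{\nu/(\sigma\rho)}\big),\qquad o_{p}\big(\sqrt{\sigma/\rho}\big),\qquad o_{p}(\sqrt{\nu}/\rho).
\]
All are $o_{p}(1)$ by (\ref{eq:scales}). So the normalizations of $\hat{Q}-kI$ and $Q$ differ by $o_{p}(1)$.

\emph{Step 2: the shifted test.} Suppose that the argument of $p(\cdot)$ has normalization $(a_{n},w_{n},G_{n})$. The random variable in (\ref{eq:F}) is then $\mathcal{L}(Q^{*},I)$ for a matrix $Q^{*}$ whose normalization has the law of
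\[
\Big((\zeta'\zeta+\chi_{k^{+}-l}^{2}-k^{+})/\sqrt{\nu},\ \big\{\sigma^{-1}(G_{n}+k^{+}H^{-1})\big\}^{1/2}\zeta,\ G_{n}\Big).
\]
Here we used the rotation invariance of $\zeta$. Take an almost sure representation of the convergence in Lemma \ref{lem:2}, and apply Lemma \ref{lem:1} to the observed and to the simulated matrix. By Lemma \ref{lem:2} (ii) and (iii), both $p_{S}$ and $p(Q^{+}-k^{+}I)$ converge in distribution to
\[
\pi=\Pr\{f_{1}\ge f_{0}\mid\mathcal{F},a_{0},w_{0}\}.
\]
For $p_{S}$, the convergence is joint with that in Lemma \ref{lem:2}.

We check that $\Pr\{\pi=\alpha\}=0$. Under the second alternative of Lemma \ref{lem:2} (iii), $\pi=0$. Under the first, the conditional law of $f_{1}$ has no atoms. Its support is an interval, because $f$ is continuous and $(a^{*},\zeta)$ has connected support. So it has a unique $(1-\alpha)$-th quantile $c(G)$, and $\pi=\alpha$ only if $f_{0}=c(G)$. This event has probability zero. The first limit in (\ref{eq:main}) follows.

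\emph{Step 3: the exact test.} By Lemmas \ref{lem:1}--\ref{lem:3}, $(L_{0},L_{1},L_{2})/\sigma$ and $p_{S}$ converge jointly to $(f_{0},f_{1},f_{2})$ and $\pi$. Since $f_{1}\ne f_{0}$ almost surely, $\Pr\{L_{1}=L_{0}\}\to0$. Thus $p_{E}=B^{-1}\sum_{j=1}^{B}I_{j}+o_{p}(1)$, where $I_{j}=1\{L_{j}>L_{0}\}$. The draws $u_{1},\ldots,u_{B}$ are exchangeable given the data, so
\[
E\Big(B^{-1}\sum_{j=1}^{B}I_{j}-p_{S}\Big)^{2}\le B^{-1}+\big|E(I_{1}-p_{S})(I_{2}-p_{S})\big|.
\]
The limiting indicators are independent Bernoulli($\pi$) variables given $(\mathcal{F},a_{0},w_{0})$, so the right side tends to zero. Hence $p_{E}-p_{S}\overset{p}{\to}0$, and the second limit in (\ref{eq:main}) follows.

\subsubsection{Proof when $|\delta|^{2}/\sqrt{\nu}\to\infty$}

We show that all three $p$-values tend to zero in probability. We use three facts.
\begin{description}
\item[(a)] $u_{0}'Cu_{0}/s(u_{0})=|\delta|^{2}(1+o_{p}(1))$ and $u_{1}'Cu_{1}/s(u_{1})=O_{p}(\sqrt{\nu})$.
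\item[(b)] Some $y^{*}\in\col(u_{0},X)$ has $y^{*\prime}Cy^{*}=O_{p}(\sqrt{\nu})$ and $s(y^{*})\overset{p}{\to}1$.
\item[(c)] $y'Cy\ge-O_{p}(\sqrt{\nu})s(y)$ uniformly over $y\in\col(u_{0},u_{1},X)$.
\end{description}
Fact (a) is a variance calculation. For (b), take a unit vector $b$ with $(\delta,\mu)b=0$; then $y^{*}=(u_{0},X)b\sim N(0,I_{n})$. For (c), note that $C\succeq C_{1}:=C-P_{(\delta,\mu)}$. The matrix $C_{1}$ annihilates the means, $|\tr C_{1}|\le l$, and $\tr C_{1}^{2}\le\nu$. So the Gram matrix of $(u_{0},u_{1},X)$ with respect to $C_{1}$ is $O_{p}(\sqrt{\nu})$, while that with respect to $M/m$ tends to $I$.

\emph{The shifted and the known-variance tests.} By (a) and (b), $LR_{1}\ge|\delta|^{2}(1+o_{p}(1))$. Let $\tau=\hat{T}'\hat{T}+(k^{+}-k)I$ and $d=(k^{+}-\lambda_{\min}(\tau))_{+}$. By (c), $d=O_{p}(\sqrt{\nu})$. With $q=\zeta'\zeta+\chi^{2}_{k^{+}-l}$, put
\[
x=(q-k^{+})_{+}+d+|\zeta|\sqrt{k^{+}}+|\zeta|^{2}=O_{p}(\sqrt{\nu}).
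\]
Then
\[
\tau-\tau^{1/2}\zeta\zeta'\tau^{1/2}/x\succeq(1-|\zeta|^{2}/x)\tau\succeq\big(k^{+}-d-|\zeta|\sqrt{k^{+}}\big)I\succeq(q-x)I.
\]
By the Schur complement criterion, $\psi_{0}(q,\tau^{1/2}\zeta,\tau)\le x$. Hence $p_{S}\overset{p}{\to}0$. In the known-variance model, the arguments for (a)--(c) give $LR_{0}\ge|\delta|^{2}(1+o_{p}(1))$ and $\lambda_{\min}(\bar{T}'\bar{T})\ge k^{+}-O_{p}(\sqrt{\nu})$. So $\mathcal{P}_{k^{+}}(\Theta)\to1$ by the same bound.

\emph{The exact test.} For $i\in\{0,1\}$, split $U=(U_{+},U_{-})$ with $U_{+}=(u_{0},\ldots,u_{i})$. For $y\in\col(U_{+},X)$ define
\[
\tilde{y}=y-U_{-}\theta,\qquad\theta=(U_{-}'M_{U_{+}}U_{-})^{-1}U_{-}'M_{U_{+}}y .
\]
This linear map fixes $\col(U_{+})$ and satisfies $M_{U_{+}}\tilde{y}=M_{U}y$. Its image is therefore $\col(U_{+},M_{U}X)$.

The matrix $U_{-}$ is standard normal and independent of the space $\col(U_{+},X)$, whose dimension is at most $l+2$. So, uniformly in $y$,
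\[
|\theta|\le O_{p}(\sqrt{B}/n)|y|,\qquad|U_{-}'Cy|\le O_{p}(\sqrt{B})|Cy|.
\]
As in Lemma \ref{lem:3}, $\|U_{-}'CU_{-}\|=O_{p}(B\sqrt{\nu})$ and $\|U_{-}'MU_{-}\|=O_{p}(m)$. Put $t(y)=|y'Cy|+\sqrt{\nu}s(y)$. By (\ref{eq:id}), $|y|^{2}\le nt(y)/\sqrt{\nu}$ and $|Cy|^{2}\le\sqrt{\nu}\,t(y)$. Expanding the quadratic forms gives, uniformly in $y$,
\begin{equation}\label{eq:far}
|\tilde{y}'C\tilde{y}-y'Cy|+\sqrt{\nu}\,s(\tilde{y}-y)\le O_{p}\Big(\frac{B}{\sqrt{n}}+\frac{B^{2}}{n}\Big)t(y)=o_{p}(1)\,t(y).
\end{equation}

Taking $i=0$ and $y=y^{*}$ shows that $L_{0}\ge|\delta|^{2}(1+o_{p}(1))$. Now take $i=1$ and any $y$ with $\tilde{y}'C\tilde{y}<0$. Then $y'Cy\le o_{p}(1)t(y)$, which together with (c) yields $t(y)\le O_{p}(\sqrt{\nu})s(y)$. By (\ref{eq:far}), $s(\tilde{y})=s(y)(1+o_{p}(1))$ and $\tilde{y}'C\tilde{y}\ge-O_{p}(\sqrt{\nu})s(\tilde{y})$. With (a), this gives $L_{1}=O_{p}(\sqrt{\nu})$. Therefore $Ep_{E}\le(B+1)^{-1}+\Pr\{L_{1}\ge L_{0}\}\to0$. \qed

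\subsection{Proof of Theorem \ref{thm:3}}

Here $\nu$ has the order of $k$. The argument of Section \ref{sub:local} needs only (\ref{eq:draws}) and the conclusion of Lemma \ref{lem:2}. We verify these.

\subsubsection{Independent draws}

Suppose that $u_{1}$ and $u_{2}$ are independent of each other and of the data, and have i.i.d.\ entries from a fixed law with mean zero, variance one and finite fourth moment. We use Lindeberg's replacement method, as applied to multilinear forms by Rotar' (1979). Let $z_{i}$ be the centered $i$-th row of $(u_{0},u_{1},u_{2},X)$, which has identity variance. Every coordinate of the normalizations in Lemma \ref{lem:2} is a constant plus
\[
\sum_{i}b_{i}'z_{i}+\sum_{i,t}C_{it}z_{i}'Az_{t},\qquad\|A\|=O(\nu^{-1/2}),\qquad\sum_{i}|b_{i}|^{2}=O(1).
\]
By (\ref{eq:scales}), $|b_{i}|^{2}$ is at most a constant times
\[
\delta_{i}^{2}/\nu+\mu_{i}'H^{-1}\mu_{i}/\rho+\mu_{i}'(\Lambda+\nu I)^{-1}\mu_{i}.
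\]
The first two terms are $O(P_{ii}/\sqrt{\nu})$. If $k$ is constant, Assumption 3 gives $\max_{i}P_{ii}\to0$. Thus, whether $k$ is constant or diverges, the numbers $\omega_{i}=|b_{i}|^{2}+(C^{2})_{ii}/\nu$ satisfy $\max_{i}\omega_{i}\to0$ and $\sum_{i}\omega_{i}=O(1)$.

Since $C_{ii}=(n/m)(P_{ii}-k/n)$, we have $\sum_{i}C_{ii}=0$ and $\sum_{i}C_{ii}^{2}=o(\nu)$. The terms with $i=t$ therefore sum to $o_{p}(1)$, for normal and non-normal rows alike, and we drop them. What remains is affine in each $z_{i}$. The coefficient of $z_{i}$ is independent of $z_{i}$ and has $L^{4}$ norm $O(\omega_{i}^{1/2})$.

Replace the $z_{i}$ one at a time by standard normal vectors. For a test function with three bounded derivatives, the first- and second-order Taylor terms have equal expectations. The total change is $O(\sum_{i}\omega_{i}^{3/2})=o(1)$, summed over the finitely many coordinates. So the conclusion of Lemma \ref{lem:2} holds. This proves the theorem for $\mathcal{G}=O(n)$.

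\subsubsection{Permutations}

For a uniform permutation matrix $g$ and fixed vectors $b$ and $x$, the usual mean and variance formulas give
\begin{equation}\label{eq:lin}
E(b'gx)^{2}\le\frac{|b|^{2}|x|^{2}}{n-1}+\frac{(\iota'b)^{2}(\iota'x)^{2}}{n^{2}}.
\end{equation}
Let $c=(C_{11},\ldots,C_{nn})'$ and define $D$ by
\[
C=\diag(c)+D-\frac{k}{m}\,\frac{\iota\iota'-I_{n}}{n-1}.
\]
Since $Z'\iota=0$, we have $C\iota=-(k/m)\iota$. Thus $D$ has zero diagonal, $D\iota=-c$, $\iota'D\iota=0$ and $\|D\|_{F}^{2}=O(\nu)$.

Expand $E(x'g'Dgy)^{2}$ and group the terms by the pattern of coincidences among the four indices. Within a pattern the expectation is constant, and it is at most $|x|^{2}|y|^{2}/\{n(n-1)\}$ in absolute value by the Cauchy--Schwarz inequality. The sum of the products of entries of $D$ over a pattern is a fixed linear combination of $\|D\|_{F}^{2}$, $|D\iota|^{2}$ and $(\iota'D\iota)^{2}$, so it is $O(\nu)$. Applying (\ref{eq:lin}) to the diagonal part, we obtain
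\begin{equation}\label{eq:bil}
\frac{E(x'g'Cgy)^{2}}{\nu}=O\left(\frac{|x|^{2}|y|^{2}}{n^{2}}+\frac{|c|^{2}}{\nu}\,\frac{\sum_{i}x_{i}^{2}y_{i}^{2}}{n}+\frac{\{(\iota'x)(\iota'y)-x'y\}^{2}}{mn^{2}}\right).
\end{equation}
We have $\iota'\delta=0$ and $|\delta|^{4}=O(n)$. Hence $\iota'u_{0}=O_{p}(\sqrt{n})$, $|u_{0}|^{2}/n\overset{p}{\to}1$ and $\sum_{i}u_{0i}^{4}=O_{p}(n)$. Now (\ref{eq:lin}) and (\ref{eq:bil}) give (\ref{eq:draws}).

For Lemma \ref{lem:2} we use the rank coupling of H\'ajek (1961). For $j=1,2$, let $\varepsilon_{j}^{*}$ be an independent copy of $\varepsilon$. Form $u_{j}$ by arranging the entries of $u_{0}$ in the same order as those of $\varepsilon_{j}^{*}$, breaking ties at random. Then $u_{1}$ and $u_{2}$ are independent uniform permutations of $u_{0}$. The empirical laws of $u_{0}$ and $\varepsilon_{j}^{*}$ have the same limit in the quadratic Wasserstein distance. So $d_{j}=u_{j}-\varepsilon_{j}^{*}$ satisfies $|d_{j}|^{2}=o_{p}(n)$. Also $\iota'd_{j}=O_{p}(\sqrt{n})$.

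Given the data and the order statistics of $\varepsilon_{j}^{*}$, the pair $(u_{j},\varepsilon_{j}^{*})$ is a common uniform permutation of two fixed vectors. By (\ref{eq:bil}) and $|c|^{2}=o(\nu)$,
\[
u_{j}'Cu_{j}-\varepsilon_{j}^{*\prime}C\varepsilon_{j}^{*}=d_{j}'C(u_{j}+\varepsilon_{j}^{*})=o_{p}(\sqrt{\nu}).
\]
Each column $b$ of $CX(\sigma H)^{-1/2}$ has $|b|=O_{p}(1)$. It also has $\iota'b=O_{p}(1)$, because $\iota'CX=-(k/m)\iota'e$. So $b'd_{j}=o_{p}(1)$ by (\ref{eq:lin}). Replacing $u_{j}$ by $\varepsilon_{j}^{*}$ thus changes the normalizations by $o_{p}(1)$, and the result for independent draws applies. \qed

\subsection{Proof of Theorem \ref{thm:4}}

If $|\delta|^{2}/\sqrt{\nu}\to\infty$, the shifted test has limiting power one and there is nothing to prove. So let $|\delta|^{2}=O(\sqrt{\nu})$ and $k/n\to\kappa\in[0,1]$. The variable (\ref{eq:mclr}) equals $\mathcal{L}(Q^{*},\mathcal{W})$, where $\mathcal{W}\overset{p}{\to}I$ and
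\[
Q^{*}=\big\{(\mathcal{S},\hat{T})'(\mathcal{S},\hat{T})-kI\big\}-k(\mathcal{W}-I).
\]
We have $k(\mathcal{W}-I)/\sqrt{\nu}\overset{d}{\to}\sqrt{\kappa}\,\Xi$, with $\Xi$ a $2\times2$ matrix as in Lemma \ref{lem:2}. Given the data, $Q_{00}^{*}$ has variance $2\nu$ and $Q_{10}^{*}$ has variance $\hat{T}'\hat{T}-k+\nu$. As in Step 2 of Section \ref{sub:local}, the conditional law of the normalization of $Q^{*}$ converges to that of
\[
\big(a^{*},\ \Sigma^{1/2}\zeta,\ G+\sqrt{2\kappa}\,K\eta\big),
\]
with $\eta$ an independent standard normal. If $\kappa K=0$, this is the limit found for the shifted test, and the two rejection probabilities have the same limit.

Suppose that $\kappa K>0$. This holds along every subsequence under the conditions for strict inequality. Then $k\to\infty$ and $J,\Sigma>0$. For $x>0$, we have $f(a,w,G)>x$ if and only if $aK+w^{2}/x>G+Jx$. So the limiting conditional probability that the simulated statistic, divided by $\sigma$, exceeds $x$ is
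\[
\Psi(s)=\Pr\{s\eta+\chi>y\},\qquad\chi=\Sigma\zeta^{2}/x,\quad y=G+Jx .
\]
Here $s=s_{0}=K\sqrt{2}$ for the shifted test, and $s=s_{1}=K\sqrt{2+2\kappa}$ for the MCLR test.

We claim that $\Psi'(s)>0$ whenever $\Psi(s)\le1/2$. In that case $y>0$. The density $\varrho$ of $\chi$ vanishes on the negative axis and is strictly decreasing on the positive axis. So $\Delta(r)=\varrho(y-r)-\varrho(y+r)$ is positive on $(0,y)$ and negative on $(y,\infty)$. Let $h_{1}(r)=\Phi(r/s)-1/2$ and $h_{2}(r)=r\Phi'(r/s)/s^{2}$, with $\Phi$ the standard normal distribution function. Both functions are odd, so
\[
\tfrac12-\Psi(s)=\int_{0}^{\infty}h_{1}\Delta\,dr,\qquad\Psi'(s)=\int_{0}^{\infty}h_{2}\Delta\,dr .
\]
The ratio $h_{1}(r)/h_{2}(r)=s\int_{0}^{1}\exp\{r^{2}(1-t^{2})/(2s^{2})\}dt$ is strictly increasing in $r>0$. Hence $h_{2}-h_{1}h_{2}(y)/h_{1}(y)$ has the same sign as $\Delta$, and
\[
\Psi'(s)>\frac{h_{2}(y)}{h_{1}(y)}\big(\tfrac12-\Psi(s)\big)\ge0 .
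\]
This proves the claim.

Take $x=c(G)>0$, so that $\Psi(s_{0})=\alpha\le1/2$. If $\Psi(s_{1})\le\alpha$, then $\Psi$ would attain its minimum over $[s_{0},s_{1}]$ at a point of $(s_{0},s_{1}]$. There $\Psi\le1/2$ and $\Psi'\le0$, contrary to the claim. So $\Psi(s_{1})>\alpha$, and the limiting MCLR critical value $c_{M}(G)$ exceeds $c(G)$.

The limiting rejection probability of the shifted test thus exceeds that of the MCLR test by $\Pr\{c(G)<f_{0}<c_{M}(G)\}$. This is positive, because $(a_{0},w_{0})$ has a positive density on $\mathbb{R}^{2}$ given $G$, and $f(\cdot,\cdot,G)$ is continuous and takes every positive value. \qed

\subsection{Proof of Proposition \ref{prop:1}}

Assume $k/n\to\kappa<1$ and $\Theta/\sqrt{\nu}\to\Theta_{\infty}$. By the invariance of $\phi_{n}$, we may use the representation $\hat{Q}-kI=R'QR$ from Section \ref{sub:local}, without first rotating the columns of $X$.

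Write $(u_{0},X)'P(u_{0},X)=D_{1}+D_{2}$, where $D_{1}$ comes from $l$ coordinates that carry the mean and $D_{2}\sim Wishart(k-l,I_{l+1})$. Then $D_{1}$, $D_{2}$ and $W$ are independent, and
\[
\frac{\hat{Q}-kI}{\sqrt{\nu}}=R'\left\{\frac{D_{2}-kI}{\sqrt{\nu}}+\frac{D_{1}-k(W-I)}{\sqrt{\nu}}\right\}R .
\]
By Stirling's formula, the density of $(D_{2}-kI)/\sqrt{\nu}$ converges pointwise to that of $\sqrt{1-\kappa}\,\Xi$. By Scheff\'e's lemma, the convergence holds in total variation. The second term in braces converges in distribution to $\Theta_{\infty}+\sqrt{\kappa}\,\tilde{\Xi}$, with $\tilde{\Xi}$ an independent copy of $\Xi$. Also $R\overset{p}{\to}I$.

Condition on $(D_{1},W)$ and take an almost sure representation of the last two limits. A nondegenerate normal law is continuous in total variation under invertible affine maps. So $(\hat{Q}-kI)/\sqrt{\nu}$ converges in total variation to the law of $\Theta_{\infty}+\sqrt{1-\kappa}\,\Xi+\sqrt{\kappa}\,\tilde{\Xi}$, which is that of $\Theta_{\infty}+\Xi$. The same argument, with $k^{+}$ coordinates and $W=R=I$, gives this limit for $(Q^{+}-k^{+}I)/\sqrt{\nu}$. The total variation distance between the two laws therefore tends to zero. \qed

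\end{document}
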